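\documentclass[11pt]{article}
\usepackage[top=1in, right=1.4in, left=1.4in, bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\G}{\Gamma}
\newcommand{\tr}{(\triangle)}
\newcommand{\tf}{(\therefore)}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

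\title{Automorphism groups and bimorphism monoids of MB-homogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coleman, Evans and Gray proved that every finite group is the automorphism group of a countable MB-homogeneous graph. We determine all the groups that occur: they are the closed subgroups of the countable symmetric group, and each occurs for $2^{\aleph_0}$ graphs. We also prove that an MB-homogeneous graph, other than the complete and null graphs, is determined up to isomorphism by its bimorphism monoid as an abstract monoid. The reason is that the universal group of this monoid is the full symmetric group. Consequently, every closed permutation group of countable degree is isomorphic to the group of units of $2^{\aleph_0}$ pairwise non-isomorphic closed oligomorphic permutation monoids.

We then ask whether the action of the group of units can be prescribed as well. It can if the group preserves an unbounded metric, but not in general: the projective group of countably infinite dimension over $\mb{Q}$ is a maximal closed submonoid of the symmetric group.
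\end{abstract}

Let $\mc{M}$ be a countable relational structure with domain $M$. The bijective endomorphisms, or \emph{bimorphisms}, of $\mc{M}$ form a closed submonoid $\Bi(\mc{M})$ of $\Sym(M)$, whose group of units is $\Aut(\mc{M})$. Following Lockett and Truss \cite{LT}, we call $\mc{M}$ \emph{MB-homogeneous} if each monomorphism between finite substructures is the restriction of a bimorphism. Over a finite language, this makes $\Bi(\mc{M})$ \emph{oligomorphic} in the sense of Ma\v{s}ulovi\'c and Pech \cite{MP}. That is, for each $n$ there are only finitely many \emph{strong orbits} on $M^n$, where two tuples share a strong orbit if the monoid can map each to the other.

These monoids were studied systematically by Coleman, Evans and Gray \cite{CEG}, who proved two main theorems about graphs. There are $2^{\aleph_0}$ MB-homogeneous graphs with distinct ages \cite[Theorem 3.20]{CEG}, and every finite group is the automorphism group of an MB-homogeneous graph \cite[Theorem 3.22]{CEG}. The second theorem yields an oligomorphic permutation monoid with any given finite group of units. The monoids in \cite{CEG} are told apart by their groups of units, which leaves open how far $\Bi(\G)$ depends on $\G$. Aranda and Hartman \cite{AH} subsequently classified MB-homogeneous graphs up to bimorphism equivalence, and found that all but four of them are equivalent to the random graph $R$.

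Realisation theorems are also known under other hypotheses. Dolinka, Gray, McPhee, Mitchell and Quick \cite{DGMMQ} showed that the automorphism group of any countable graph is that of $2^{\aleph_0}$ algebraically closed graphs; such graphs need not be MB-homogeneous. Coleman and Dilley \cite{CD} represented every group-embeddable monoid as the bimorphism monoid of a graph, with no requirement of homogeneity or countability.

The purpose of this paper is to find the full range of the theorems of \cite{CEG}, both for graphs and for monoids. Section~\ref{s1} collects the facts about MB-homogeneity that we need. In Section~\ref{s2} we prove that, for every MB-homogeneous graph $\G$, each homomorphism from $\Bi(\G)$ to a group extends uniquely to $\Sym(V\G)$ (Theorem~\ref{universal}). We deduce that the abstract monoid $\Bi(\G)$ determines $\G$, except that the complete and null graphs have the same monoid (Theorem~\ref{reconstruct}). Section~\ref{s3} shows that every closed permutation group of countable degree is isomorphic to the automorphism group of $2^{\aleph_0}$ MB-homogeneous graphs, whose ages can be made all different or all equal (Theorem~\ref{frucht}). Neither the class of groups nor the number of graphs can be enlarged, and the resulting monoids are pairwise non-isomorphic (Corollary~\ref{units}). Section~\ref{s4} considers the stronger statement that every closed subgroup of $\Sym(X)$ is the group of units of a closed oligomorphic permutation monoid \emph{on the same set $X$}. We prove this for a large class of groups (Theorem~\ref{metric}) and disprove it in general (Corollary~\ref{counter}).

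We keep the conventions of \cite{CEG}. Maps are written on the right, structures are countably infinite unless we say otherwise, and $\Sym(X)$ has the topology of pointwise convergence. The \emph{age} of a structure is the class of finite structures that embed in it. Two MB-homogeneous structures are \emph{bi-equivalent} precisely when they have the same age \cite[Proposition 2.8]{CEG}, and the reader may take this as the definition.

\section{Cones and MB-homogeneity}\label{s1}

Call a relational structure \emph{irreflexive} if each tuple in each of its relations has distinct entries. Graphs are examples. We begin by extending \cite[Definition 3.5]{CEG} to these structures, using the terminology of \cite{AH}.

\begin{definition}
Let $\mc{M}$ be irreflexive, let $A\subseteq M$ be finite and let $v\in M\smallsetminus A$. Consider the tuples of distinct elements of $A\cup\{v\}$ in which $v$ occurs. We call $v$ a \emph{cone} over $A$ if each such tuple lies in every relation of the appropriate arity, and a \emph{co-cone} over $A$ if no such tuple lies in any relation. We say that $\mc{M}$ has \emph{property $\tr$} if every finite set has a cone, and \emph{property $\tf$} if every finite set has a co-cone.
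\end{definition}

The next lemma is the back and forth argument of \cite[Propositions 3.6 and 3.9]{CEG}. We include the proof because we shall add to it later.

\begin{lemma}\label{bf}
Let $\mc{M},\mc{N}$ be irreflexive structures of the same signature, where $\mc{M}$ has $\tf$ and $\mc{N}$ has $\tr$. Then every finite partial monomorphism $f$ from $\mc{M}$ to $\mc{N}$, possibly empty, extends to a bijective homomorphism $\mc{M}\to\mc{N}$. In particular, an irreflexive structure with $\tr$ and $\tf$ is MB-homogeneous.
\end{lemma}

\begin{proof}
To add $x$ to the domain of $f$, send it to a cone over $\im f$. To add $y$ to the image of $f$, take a co-cone over $\dom f$ and send it to $y$. In the first case all the new tuples of distinct elements are sent into the relations of $\mc{N}$, and in the second there are no new related tuples to preserve. So both steps produce monomorphisms, and we alternate them until $M$ and $N$ are exhausted.
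\end{proof}

\begin{lemma}\label{oligo}
If $\mc{M}$ is irreflexive and MB-homogeneous, and has finitely many relations of each arity, then $\Bi(\mc{M})$ is a closed oligomorphic permutation monoid.
\end{lemma}

\begin{proof}
The monoid is closed by \cite[Theorem 2.1]{CEG}. Relations of arity greater than $n$ are empty on a set of at most $n$ points, so there are finitely many isomorphism types of $n$-tuples. By MB-homogeneity, tuples of the same type share a strong orbit.
\end{proof}

A graph is bimorphism equivalent to $R$ exactly when it has $\tr$ and $\tf$ \cite[Corollary 3.10]{CEG}. The classification mentioned in the introduction can therefore be stated as follows.

\begin{theorem}[Aranda and Hartman \cite{AH}]\label{ah}
An MB-homogeneous graph either has $\tr$ and $\tf$, or is isomorphic to one of $K^{\aleph_0}$, $\bigsqcup_{i\in\mb{N}}K^{\aleph_0}$ and their complements.
\end{theorem}

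We refer to the last four graphs as \emph{exceptional}.

\section{Recovering a graph from its bimorphism monoid}\label{s2}

The monoid $\Bi(\G)$ has no idempotents apart from the identity, and its group of units may be trivial. So neither constant maps nor automorphisms are available for locating the vertices of $\G$. We shall instead recover the whole symmetric group from the monoid.

\subsection{Extending homomorphisms}

Let $T$ be a submonoid of a group $S$. Write $g\leq h$ if $g^{-1}h\in T$. This is a preorder on $S$, invariant under left multiplication. Call two elements \emph{compatible} if they have a common lower bound, and consider the following property of $T$ in $S$.

\begin{quotation}
(L) Let $F\subseteq S$ be finite, possibly empty, and let $q_1,\ldots,q_n$ be lower bounds of $F$, with $n\geq1$. Then $F$ has a lower bound $d$ that is compatible with every $q_i$.
\end{quotation}

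The proof of the next result is a form of the familiar argument that derives a presentation of a group from an action on a simply connected complex.

\begin{proposition}\label{extend}
If $T$ has property \textup{(L)} in $S$, then $T$ generates $S$ as a group, and every homomorphism $\phi$ from $T$ to a group $H$ extends uniquely to a homomorphism $S\to H$.
\end{proposition}

\begin{proof}
If $q\leq g,h$, put
\[w_q(g,h)=\big((q^{-1}g)\phi\big)^{-1}\,(q^{-1}h)\phi.\]
If $r\leq q$, then $w_r(g,h)=w_q(g,h)$, since the factor $(r^{-1}q)\phi$ cancels. Now let $q_1,q_2$ be any two lower bounds of $\{g,h\}$. By (L) there are $d\leq g,h$ and $r_i\leq d,q_i$ for $i=1,2$. The values of $w_{q_1},w_{r_1},w_d,w_{r_2},w_{q_2}$ at $(g,h)$ are then all equal, so we may drop the subscript. Clearly $w(h,g)=w(g,h)^{-1}$, and
\begin{equation}\label{cocycle}
w(g,h)w(h,k)=w(g,k)\quad\text{if $g,h,k$ have a common lower bound.}
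\end{equation}

A \emph{path} is a sequence $g_0,\ldots,g_n$ in which consecutive terms are compatible. Its \emph{weight} is $w(g_0,g_1)\cdots w(g_{n-1},g_n)$. By (L) with $F=\varnothing$, any two elements $g,h$ are joined by a path $g,d,h$. As $x^{-1}y\in T^{-1}T$ whenever $x$ and $y$ are compatible, it follows that $T$ generates $S$. This gives uniqueness of the extension.

Consider a path with $g_n=g_0$, and choose $q_i\leq g_{i-1},g_i$ for each $i$. By (L) with $F=\varnothing$, some $d$ is compatible with every $q_i$. Then $d,g_{i-1},g_i$ have a common lower bound, and \eqref{cocycle} gives
\[w(g_{i-1},g_i)=w(d,g_{i-1})^{-1}w(d,g_i).\]
The weight of the path telescopes to $1$. Hence all paths from $g$ to $h$ have the same weight $W(g,h)$.

Concatenating paths shows that $W(g,h)W(h,k)=W(g,k)$, and translating them shows that $W(kg,kh)=W(g,h)$. Therefore
\[W(1,gh)=W(1,g)W(g,gh)=W(1,g)W(1,h),\]
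and $g\mapsto W(1,g)$ is a homomorphism. If $t\in T$, then $1\leq t$, and so $W(1,t)=w_1(1,t)=t\phi$.
\end{proof}

For bimorphism monoids the preorder has a concrete description. Given structures $\mc{A},\mc{B}$ with the same domain and signature, write $\mc{A}\sqsubseteq\mc{B}$ if each relation of $\mc{A}$ is contained in the corresponding relation of $\mc{B}$. Write $\mc{A}\cap\mc{B}$ for the structure obtained by intersecting corresponding relations. For $g\in\Sym(M)$, let $\mc{M}_g$ be the structure on $M$ for which $g:\mc{M}_g\to\mc{M}$ is an isomorphism. Every copy of $\mc{M}$ with domain $M$ has this form. Taking $T=\Bi(\mc{M})$ and $S=\Sym(M)$, we have
\[g\leq h\iff\mc{M}_g\sqsubseteq\mc{M}_h.\]

\begin{lemma}\label{propL}
Suppose that $\mc{M}$ is an irreflexive structure with $\tr$ and $\tf$, or is the graph $\bigsqcup_{i\in\mb{N}}K^{\aleph_0}$. Then $\Bi(\mc{M})$ has property \textup{(L)} in $\Sym(M)$.
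\end{lemma}

\begin{proof}
Let $F,q_1,\ldots,q_n$ be as in (L). Put $\mc{A}_i=\mc{M}_{q_i}$ and $\mc{B}=\bigcap_{g\in F}\mc{M}_g$. If $F$ is empty, we take each relation of $\mc{B}$ to consist of all tuples of distinct elements of the appropriate length. Then $\mc{A}_i\sqsubseteq\mc{B}$ for all $i$. We need permutations $d,r_1,\ldots,r_n$ with
\begin{equation}\label{goal}
\mc{M}_d\sqsubseteq\mc{B}\quad\text{and}\quad\mc{M}_{r_i}\sqsubseteq\mc{M}_d\cap\mc{A}_i\quad(1\leq i\leq n).
\end{equation}

\smallskip\noindent\textbf{Case 1} ($\mc{M}$ has $\tr$ and $\tf$).
A cone in $\mc{A}_i$ is also a cone in $\mc{B}$, so $\mc{B}$ has $\tr$. Build a bijective homomorphism $e:\mc{M}\to\mc{B}$ as in Lemma~\ref{bf}, inserting the following step infinitely often for each $i$. If $f$ is the current finite map, choose a cone $u$ over $\dom f$ in $\mc{M}$ and a cone $v$ over $\im f$ in $\mc{A}_i$, and send $u$ to $v$. The result is a monomorphism, because $v$ is a cone in $\mc{B}$.

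Put $d=e^{-1}$. Then $\mc{M}_d\sqsubseteq\mc{B}$, and $e:\mc{M}\to\mc{M}_d$ is an isomorphism. So the element $v$ chosen in an inserted step is a cone over $\im f$ in both $\mc{M}_d$ and $\mc{A}_i$. Every finite set is eventually contained in $\im f$, and hence $\mc{M}_d\cap\mc{A}_i$ has $\tr$. Lemma~\ref{bf} provides bijective homomorphisms $e_i:\mc{M}\to\mc{M}_d\cap\mc{A}_i$, and \eqref{goal} holds with $r_i=e_i^{-1}$.

\smallskip\noindent\textbf{Case 2} ($\mc{M}=\bigsqcup_{i\in\mb{N}}K^{\aleph_0}$).
We may regard $\mc{B}$ and the $\mc{A}_i$ as partitions of $M$, with each $\mc{A}_i$ refining $\mc{B}$. The classes of the $\mc{A}_i$ form a countable family of infinite sets. By diagonalisation, there is a function $c:M\to\mb{N}$ that takes every value infinitely often on each of these classes. Split the classes of $\mc{B}$ and of each $\mc{A}_i$ according to the value of $c$. Each resulting partition has infinitely many classes, all infinite. So these partitions have the form $\mc{M}_d$ and $\mc{M}_{r_i}$ respectively, and they satisfy \eqref{goal}.
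\end{proof}

\begin{theorem}\label{universal}
Let $\mc{M}$ be an MB-homogeneous graph, or an irreflexive structure with $\tr$ and $\tf$. Then every homomorphism from $\Bi(\mc{M})$ to a group extends uniquely to $\Sym(M)$. In other words, $\Sym(M)$ is the universal group of $\Bi(\mc{M})$.
\end{theorem}

\begin{proof}
The bimorphism monoid of a complete or null graph is the symmetric group itself. By Theorem~\ref{ah}, Proposition~\ref{extend} and Lemma~\ref{propL}, only the complement of $\bigsqcup_{i\in\mb{N}}K^{\aleph_0}$ remains. Its bimorphism monoid is $T^{-1}$, where $T=\Bi(\bigsqcup_{i\in\mb{N}}K^{\aleph_0})$. If $\phi$ is a homomorphism from $T^{-1}$ to a group, then $t\mapsto(t^{-1}\phi)^{-1}$ is a homomorphism on $T$. A homomorphism on $\Sym(M)$ extends one of these if and only if it extends the other.
\end{proof}

\begin{remark}
Every homomorphism from $\Sym(\mb{N})$ to a separable topological group is continuous, by a theorem of Kechris and Rosendal \cite{KR}. So the same holds for all the monoids in Theorem~\ref{universal}.
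\end{remark}

\subsection{Isomorphisms of bimorphism monoids}

\begin{theorem}\label{reconstruct}
Let $\G,\Delta$ be MB-homogeneous graphs, and let $\theta:\Bi(\G)\to\Bi(\Delta)$ be an isomorphism of abstract monoids. Then there is a unique bijection $f:V\G\to V\Delta$ such that $\alpha\theta=f^{-1}\alpha f$ for all $\alpha\in\Bi(\G)$. Moreover, $f$ is a graph isomorphism unless one of the graphs is complete and the other is null. In particular, $\Aut(\Bi(\G))\cong\Aut(\G)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{universal}, both $\theta$ and $\theta^{-1}$ extend to homomorphisms between $\Sym(V\G)$ and $\Sym(V\Delta)$. Uniqueness of extensions shows that these are mutually inverse. Every automorphism of $\Sym(\mb{N})$ is inner \cite{SU}, so the extension of $\theta$ is conjugation by a bijection $f$. This bijection is unique, because the extension is unique and $\Sym(V\G)$ has trivial centre.

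Call an ordered pair of distinct vertices \emph{restricted} if there is some such pair to which no bimorphism maps it. Then $f$ maps the restricted pairs of $\G$ onto those of $\Delta$. A complete or null graph has no restricted pairs. In any other MB-homogeneous graph, the restricted pairs are exactly the edges: an edge cannot be mapped to a non-edge, whereas a non-edge can be mapped to any pair by MB-homogeneity. So either each graph is complete or null, or $f$ preserves edges and non-edges. This proves the second assertion, and the last follows on taking $\Delta=\G$.
\end{proof}

\section{MB-homogeneous graphs with a given group}\label{s3}

The graphs in \cite[Theorem 3.22]{CEG} are obtained by placing a graph determined by a binary sequence above a finite cubic graph. We use the same idea with an infinite graph underneath. The degree arguments of \cite{CEG} are replaced by an argument with induced paths.

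\begin{definition}
Let $\Delta$ be a graph, and let $P=(p_n)_{n\geq1}$ be a binary sequence with infinitely many terms of each kind. Form $\Delta[P]$ by adding vertices $v_1,v_2,\ldots$ to $\Delta$. We join $v_n$ to every vertex of $V\Delta\cup\{v_1,\ldots,v_{n-1}\}$ if $p_n=0$, and to none of them if $p_n=1$. The new vertices form the \emph{tail}, and $v_n$ is called a \emph{$p_n$-vertex}. We write $P_0=(0,1,0,1,\ldots)$.
\end{definition}

\begin{lemma}\label{tail}
\begin{enumerate}[(1)]
\item $\Delta[P]$ has $\tr$ and $\tf$, and so is MB-homogeneous.
\item Every induced path on four vertices, and every induced cycle of length at least four, in $\Delta[P]$ lies in $\Delta$.
\item Suppose that an isomorphism $\Delta[P]\to\Delta'[Q]$ maps $V\Delta$ onto $V\Delta'$. Then $P=Q$. If $P=P_0$, then the isomorphism sends each $v_n$ to $v_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a finite set, every sufficiently late $0$-vertex is a cone over it, and every sufficiently late $1$-vertex is a co-cone.

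(2) If a finite set meets the tail, its last tail vertex is adjacent to all or none of its other elements. The paths and cycles in question have no such vertex.

(3) The $0$-vertices are the tail vertices with a neighbour in $\Delta$, so the isomorphism preserves both kinds of tail vertex. A $0$-vertex is adjacent to exactly those $1$-vertices that precede it. The numbers of such neighbours, taken with multiplicity over all $0$-vertices, determine the sequence. If $P=P_0$, then $v_{2j+1}$ is the only $0$-vertex adjacent to exactly $j$ of the $1$-vertices, and $v_{2j}$ is the only $1$-vertex non-adjacent to exactly $j$ of the $0$-vertices.
\end{proof}

\subsection{Realising every closed group}

The codings in the next two lemmas are of a kind that is standard in versions of Frucht's theorem. A \emph{coloured graph} is a graph with an arbitrary function from its vertices to the positive integers. Isomorphisms of coloured graphs must preserve this function.

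Fix a partition of $\{3,4,5,\ldots\}$ into infinite sets $L_1,L_2,\ldots$. Given a coloured graph $Y$, attach to each vertex of colour $c$ one pendant path with $\ell$ new vertices, for every $\ell\in L_c$. Call the resulting uncoloured graph $Y^*$, and put $\widehat{Y}=Y^*[P_0]$.

\begin{lemma}\label{hat}
Let $Y,Y'$ be coloured graphs. Restriction to $VY$ is a bijection from the isomorphisms $\widehat{Y}\to\widehat{Y'}$ to the isomorphisms $Y\to Y'$. When $Y=Y'$, it is an isomorphism of topological groups. Furthermore, every induced cycle of length at least four in $\widehat{Y}$ lies in $Y$.
\end{lemma}

\begin{proof}
A pendant path together with its point of attachment is an induced path on at least four vertices. By Lemma~\ref{tail}(2), it follows that $VY^*$ is exactly the set of vertices of $\widehat{Y}$ that lie on an induced path on four vertices. So, by Lemma~\ref{tail}(3), the isomorphisms $\widehat{Y}\to\widehat{Y'}$ are the isomorphisms $Y^*\to Y'^*$, extended by the identity on the tail.

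The vertices of infinite degree in $Y^*$ are those of $Y$, and the colour of such a vertex is determined by the lengths of its pendant paths. Hence an isomorphism $Y^*\to Y'^*$ restricts to an isomorphism of coloured graphs. Conversely, an isomorphism of coloured graphs has exactly one extension, since the paths at any one vertex have different lengths. The image of a vertex under this extension depends on the image of at most one vertex of $Y$, so restriction is a homeomorphism. The final statement follows from Lemma~\ref{tail}(2), as no cycle of $Y^*$ uses a pendant path.
\end{proof}

\begin{lemma}\label{code}
Let $X$ be countably infinite and let $G\leq\Sym(X)$ be closed. There is a bipartite coloured graph $D$, using only odd colours, such that $X$ is an invariant subset of $VD$ and restriction to $X$ is an isomorphism of topological groups $\Aut(D)\to G$.
\end{lemma}

\begin{proof}
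Take as vertices the elements of $X$ and, separately, the non-empty finite sequences from $X$. Join $(x_1,\ldots,x_n)$ to $x_n$ and, if $n\geq2$, to $(x_1,\ldots,x_{n-1})$. Subdivide every edge once to obtain a bipartite graph $D$. The group $G$ acts on $D$, and we give its orbits distinct odd colours.

Let $\alpha\in\Aut(D)$. It preserves $X$ and the set of sequences of each length, and it is determined by the automorphism it induces on the unsubdivided graph. Put $\pi=\alpha|_X$. By induction on $n$, we have $(x_1,\ldots,x_n)\alpha=(x_1\pi,\ldots,x_n\pi)$. As $\alpha$ preserves colours, $\pi$ agrees on each finite tuple with an element of $G$, and so $\pi\in G$ because $G$ is closed. Thus restriction is a bijection onto $G$. The image of any vertex depends on finitely many values of $\pi$, so restriction is a homeomorphism.
\end{proof}

\begin{theorem}\label{frucht}
Let $X$ be countably infinite and let $G\leq\Sym(X)$ be closed. Consider the MB-homogeneous graphs $\G$ such that $X$ is an invariant subset of $V\G$ and restriction to $X$ is an isomorphism of topological groups $\Aut(\G)\to G$. Among these graphs there are:
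\begin{enumerate}[(1)]
\item $2^{\aleph_0}$ with pairwise distinct ages;
\item $2^{\aleph_0}$ that are pairwise non-isomorphic and are all bi-equivalent to $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $D$ from Lemma~\ref{code}. Given a finite or countable graph $Z$, assign distinct even colours to its vertices and put $\G_Z=\widehat{D\sqcup Z}$. Every automorphism of the coloured graph $D\sqcup Z$ fixes $Z$ pointwise. So $\G_Z$ has the required properties, by Lemmas~\ref{tail}, \ref{hat} and~\ref{code}. Lemma~\ref{hat} also shows that $\G_Z\cong\G_{Z'}$ implies $Z\cong Z'$.

For $I\subseteq\{5,7,9,\ldots\}$, let $Z_I$ be the disjoint union of the cycles with lengths in $I$. As $D$ is bipartite, $\G_{Z_I}$ has an induced cycle of odd length $m\geq5$ if and only if $m\in I$. This proves (1). For (2), use the graphs $\G_{R\sqcup Z_I}$. They are pairwise non-isomorphic, and the age of each is the class of all finite graphs.
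\end{proof}

\begin{corollary}\label{units}
The following are equivalent for a group $G$, where all permutation monoids act on countably infinite sets.
\begin{enumerate}[(1)]
\item $G$ is isomorphic to a closed subgroup of $\Sym(\mb{N})$.
\item $G$ is isomorphic to the automorphism group of an MB-homogeneous graph.
\item $G$ is isomorphic to the group of units of a closed oligomorphic permutation monoid.
\item There are $2^{\aleph_0}$ closed oligomorphic permutation monoids $T$, pairwise non-isomorphic as abstract monoids, for which both the group of units of $T$ and $\Aut(T)$ are isomorphic to $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{frucht} shows that (1) implies (2). Together with Lemma~\ref{oligo} and Theorem~\ref{reconstruct}, it shows that (1) implies (4). Each of (2) and (4) implies (3). Finally, the group of units of a closed permutation monoid $T$ is the closed group $T\cap T^{-1}$, so (3) implies (1).
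\end{proof}

In particular, all countable groups and all second countable profinite groups occur. If the graph is allowed to be uncountable, there is no restriction on the group.

\begin{proposition}
Every group is isomorphic to the automorphism group of a possibly uncountable MB-homogeneous graph.
\end{proposition}

\begin{proof}
By the theorem of de Groot \cite{dG} and Sabidussi \cite{Sab}, the given group is the automorphism group of some non-empty graph $Y$. Give all its vertices the same colour, and choose a regular cardinal $\kappa\geq|VY^*|$. Add a tail $(v_\xi)_{\xi<\kappa}$ to $Y^*$, joining $v_\xi$ to $Y^*$ and to all earlier tail vertices if $\xi$ is even, and to none of these if $\xi$ is odd. Every set of fewer than $\kappa$ vertices has a cone and a co-cone. So the proof of Lemma~\ref{bf}, continued for $\kappa$ steps, gives MB-homogeneity.

As before, automorphisms preserve $VY^*$ and the parity of tail vertices. Adjacency determines the order of two indices of opposite parity, and any two indices of equal parity are separated by one of the other parity. Thus automorphisms preserve the well-ordering of the tail, and so fix it pointwise. The rest of the proof of Lemma~\ref{hat} applies unchanged.
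\end{proof}

\subsection{The size of a bi-equivalence class}

One bi-equivalence class is shown to be infinite in \cite[Lemma 3.15]{CEG}. The same constructions give much more.

\begin{proposition}\label{classes}
\begin{enumerate}[(1)]
\item Every non-exceptional MB-homogeneous graph is bi-equivalent to $2^{\aleph_0}$ pairwise non-isomorphic MB-homogeneous graphs.
\item There is a Borel map $Z\mapsto\Lambda_Z$, from graphs on $\mb{N}$ to MB-homogeneous graphs bi-equivalent to $R$, such that
\[Z\cong Z'\iff\Lambda_Z\cong\Lambda_{Z'}\iff\Bi(\Lambda_Z)\cong\Bi(\Lambda_{Z'}).\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Such a graph $\G$ has $\tr$ and $\tf$. A finite induced subgraph of $\G[P]$ is obtained from one of $\G$ by successively adding cones and co-cones, so $\G[P]$ has the same age as $\G$. Consider the sequences $P$ that begin $0,1$. For these, $V\G$ is the set of vertices adjacent to $v_1$ and not to $v_2$. By Lemma~\ref{tail}(3), the graph $\G[P]$ with the pair $(v_1,v_2)$ distinguished determines $P$. Hence each isomorphism type arises from only countably many of these $2^{\aleph_0}$ sequences.

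(2) Give $Z$ colour $1$ and $R$ colour $2$, and put $\Lambda_Z=\widehat{Z\sqcup R}$. This graph has a fixed vertex set and depends continuously on $Z$. Now apply Lemma~\ref{hat} and Theorem~\ref{reconstruct}.
\end{proof}

\begin{remark}
Isomorphism of countable graphs is Borel complete \cite{FS}. By (2), the isomorphism problem for closed oligomorphic permutation monoids is at least as hard. In contrast, topological isomorphism of closed oligomorphic groups is essentially countable \cite{NST}.
\end{remark}

\section{Groups of units as permutation groups}\label{s4}

Theorem~\ref{frucht} realises the action of $G$ on $X$ after enlarging $X$. We now ask whether the enlargement can be avoided, allowing the monoid to come from any structure. A closed oligomorphic group is its own solution, so the question concerns groups with infinitely many orbits on tuples of some length.

\subsection{Groups preserving an unbounded metric}

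\begin{theorem}\label{metric}
Let $X$ be countably infinite, and let $G\leq\Sym(X)$ be a closed group that preserves an unbounded metric $\rho$ on $X$. Then $G=\Aut(\mc{M})$ for an irreflexive structure $\mc{M}$ on $X$ with $\tr$ and $\tf$, and with finitely many relations of each arity. In particular, $G$ is the group of units of a closed oligomorphic permutation monoid on $X$.
\end{theorem}

\begin{proof}
Fix $a_0\in X$. Choose points $z_1,z_2,\ldots$ so that the distances $d_n=\rho(a_0,z_n)$ satisfy $d_n\geq3n$ and the intervals $J_n=[d_n-n,d_n+n]$ are pairwise disjoint. Define the \emph{type} of a non-empty finite set to be the residue of $n$ modulo $3$ if its diameter lies in $J_n$, and to be $0$ if its diameter lies in no $J_n$. Types are preserved by $G$.

Suppose that a finite set $A$ lies within distance $n$ of $a_0$. Then $A$ has diameter at most $2n$, while for each $a\in A$ the distance $\rho(a,z_n)$ lies in $J_n$ and is at least $2n$. Choosing a large $n$ in a given residue class, we obtain the following.
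\begin{quotation}
$(*)$ For every finite $A$ and every $j\in\{0,1,2\}$, there is $z\notin A$ such that $B\cup\{z\}$ has type $j$ for all non-empty $B\subseteq A$.
\end{quotation}

List the orbits of $G$ on non-empty tuples of distinct elements as $O_1,O_2,\ldots$, where the tuples in $O_i$ have length $n_i$. Choose $m_1<m_2<\cdots$ with $m_i>n_i$. For each $i$ we define two relations $R_i,R_i'$ of arity $m_i$. Let $\bar{x}$ be an $m_i$-tuple of distinct elements.
\begin{itemize}
\item If its set of entries has type $1$, put $\bar{x}$ in both relations.
\item If its set of entries has type $2$, put $\bar{x}$ in neither.
\item If its set of entries has type $0$, put $\bar{x}$ in $R_i$ when $(x_1,\ldots,x_{n_i})\in O_i$, and in $R_i'$ otherwise.
\end{itemize}
Let $\mc{M}$ be the resulting structure. Since every $m_i$ is at least $2$, property $(*)$ with $j=1$ and $j=2$ gives $\tr$ and $\tf$. Clearly $G\leq\Aut(\mc{M})$.

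By $(*)$ with $j=0$, every $n_i$-tuple of distinct elements extends to an $m_i$-tuple of distinct elements of type $0$. So $O_i$ is the projection of $R_i\smallsetminus R_i'$ onto its first $n_i$ coordinates. Thus $\Aut(\mc{M})$ preserves every $O_i$, and equals $G$ because $G$ is closed. The final assertion follows from Lemmas~\ref{bf} and~\ref{oligo}.
\end{proof}

\begin{example}
The theorem applies to every closed group with infinitely many orbits $X_1,X_2,\ldots$ on $X$. Indeed, we can put $\rho(x,y)=i+j$ for distinct $x\in X_i$ and $y\in X_j$.

It also applies to every closed group whose point stabilisers have only finite orbits, and hence to the regular representation of any countably infinite group. Here we give the pairs in the $i$th orbit on unordered pairs length $i$, and take $\rho$ to be the associated path metric. Each of these orbits is the edge set of a locally finite graph, so all balls are finite and $\rho$ is unbounded.
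\end{example}

\subsection{A maximal closed permutation monoid}

Let $E$ be a vector space of countably infinite dimension over $\mb{Q}$, let $\Pi$ be the set of points of its projective space, and let $G=\PGL(E)\leq\Sym(\Pi)$. We write $\spn{A}$ for the set of points in the span of $A\subseteq\Pi$. A \emph{flat} is the span of a finite set, \emph{rank} means vector space dimension, and a \emph{circuit} is a minimal dependent set of points. We use two facts.

\begin{enumerate}[(a)]
\item Every linear isomorphism between finite-dimensional subspaces of $E$ extends to an automorphism of $E$. So $G$ is transitive on independent $k$-tuples. A set of $k$ points with rank $k-1$ contains a unique circuit, and two such sets whose circuits have equal size lie in the same $G$-orbit. To see this, scale the representing vectors so that those in the circuit have sum zero.
\item A permutation of $\Pi$ that sends collinear triples to collinear triples lies in $G$. This follows from the fundamental theorem of projective geometry, in the form proved in \cite{Faure}: an injective map of projective spaces over fields that sends collinear triples to collinear triples, and whose image is not contained in a line, is induced by a semilinear map. Over $\mb{Q}$ every semilinear map is linear.
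\end{enumerate}

By (b), the group $G$ is closed. Bogomolov and Rovinsky \cite{BR}, and Kaplan and Simon \cite{KS}, proved that it is maximal among the proper closed subgroups of $\Sym(\Pi)$. We need maximality among closed submonoids, where the inverse of an additional permutation is not available.

\begin{theorem}\label{maximal}
If $t\in\Sym(\Pi)\smallsetminus G$, then the monoid $T$ generated by $G$ and $t$ is dense in $\Sym(\Pi)$. Hence the only closed submonoids of $\Sym(\Pi)$ containing $G$ are $G$ and $\Sym(\Pi)$.
\end{theorem}

\begin{proof}
We must show that, for each $k$, the monoid $T$ can map any $k$-tuple of distinct points to any other.

\smallskip\noindent\textbf{Case 1} (there are flats $U,W$ with $(\Pi\smallsetminus U)t\subseteq W$).
Fix distinct points $a_1,\ldots,a_k$. We prove the following by induction on $i\leq k$; the case $i=k$ is what we need.
\begin{quotation}
For all distinct $y_1,\ldots,y_i$, there is $s\in T$ such that $a_js=y_j$ for $j\leq i$, and $a_js\notin\spn{y_1,\ldots,y_i}$ for $j>i$.
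\end{quotation}
This is trivial for $i=0$. Assume it for some $i<k$, and let $y_1,\ldots,y_{i+1}$ be distinct. Fix $p\notin U$ and put $w=pt\in W$. We are free to move the $y_j$ by an element of $G$, so by (a) we may suppose that
\[y_{i+1}=w\quad\text{and}\quad\spn{y_1,\ldots,y_{i+1}}\cap W=\{w\}.\]
For $j\leq i$ we have $y_j\notin W$, and so $u_j=y_jt^{-1}$ lies in $U$. Put $U_0=\spn{u_1,\ldots,u_i}\subseteq U$. By induction, there is $s\in T$ with $a_js=u_j$ for $j\leq i$, and with $b_j=a_js\notin U_0$ for $j>i$.

Extend a basis of $U_0$, first by $b_{i+1}$, to a basis of $U_1=\spn{U_0,b_{i+1},\ldots,b_k}$. By (a), some $g\in G$ fixes $U_0$ pointwise, sends $b_{i+1}$ to $p$, and sends the remaining basis points to points independent over $\spn{U,p}$. Then $U_1g\cap U=U_0$, so $b_jg\notin U$ for all $j>i$. Consequently, $sgt$ sends $a_j$ to $y_j$ for $j\leq i+1$. It sends the remaining $a_j$ into $W\smallsetminus\{w\}$, which is disjoint from $\spn{y_1,\ldots,y_{i+1}}$. This completes the induction.

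\smallskip\noindent\textbf{Case 2} (for all flats $U,W$ there is $z\notin U$ with $zt\notin W$).
We first claim that, for every $j\geq3$, there is a circuit $C$ of size $j$ such that $Ct$ is independent. For $j=3$ this is (b). Given such a circuit $C$, choose $z\notin\spn{C}$ with $zt\notin\spn{Ct}$. For each $y\in C$, the set $B_y=(C\smallsetminus\{y\})\cup\{z\}$ is a basis of $\spn{C,z}$. A vector space over $\mb{Q}$ is not a finite union of hyperplanes, so there is $z'\in\spn{C,z}$ whose coordinates with respect to every $B_y$ are all non-zero. Then $z'\neq z$, and each $B_y\cup\{z'\}$ is a circuit of size $j+1$. Since $(C\cup\{z\})t$ is independent,
\[\bigcap_{y\in C}\spn{B_yt}=\{zt\}.\]
Hence $z't\notin\spn{B_yt}$ for some $y$. The circuit $B_y\cup\{z'\}$ then has independent image, proving the claim.

Using the hypothesis of this case, we can add points to such a circuit one at a time, each outside the span of the earlier points, while keeping the image under $t$ independent. By (a), it follows that every set of $k$ points with rank $k-1$ is mapped to an independent set by some element of $T$. Induction on $k$ now gives the same conclusion for every set of $k$ points. Indeed, we first make $k-1$ of its points independent, after which the set has rank at least $k-1$.

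The hypothesis of this case also holds for $t^{-1}$, and the monoid generated by $G$ and $t^{-1}$ is $T^{-1}$. So every tuple of distinct points is the image of an independent tuple under an element of $T$. As $G$ is transitive on independent $k$-tuples, the result follows.
\end{proof}

\begin{corollary}\label{counter}
The closed $2$-transitive group $\PGL(E)$ is not the group of units of any closed oligomorphic permutation monoid on $\Pi$.
\end{corollary}

\begin{proof}
By Theorem~\ref{maximal}, the only closed permutation monoid with group of units $G$ is $G$ itself. This is not oligomorphic, as the cross-ratio gives infinitely many orbits on collinear quadruples.
\end{proof}

Thus Corollary~\ref{units} is a complete answer for abstract groups, while for permutation groups there is a further obstruction. We have not characterised the permutation groups that occur, and we finish with two questions in this direction.

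\begin{question}
Which closed subgroups of $\Sym(X)$ are groups of units of closed oligomorphic permutation monoids on $X$?
\end{question}

Infinitely many orbits on points is a sufficient condition, whereas infinitely many orbits on quadruples is not.

\begin{question}
Is it sufficient for the group to have infinitely many orbits on pairs?
\end{question}

\end{document}
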